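\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ovl}{\overline}
\newcommand{\wt}{\tilde}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Reducing subspaces of composition operators]{Reducing subspaces of composition operators \\ with rational symbol}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the reducing subspaces of every composition operator on the Hardy space $H^2$ with nonconstant rational symbol. If the symbol moves the origin, the operator is irreducible unless the symbol is an involution or an affine map that contracts the disk toward a boundary point. If the symbol fixes the origin, then, outside three explicit families, there are only finitely many reducing subspaces, and they can be read off from its Taylor series.
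\end{abstract}

\maketitle

\section{Preliminaries}

We write $\D$ for the open unit disk and $\Pi$ for the open right half-plane. The \textit{Hardy space} $H^2$ is the Hilbert space of analytic functions on $\D$ in which the monomials $z^n$ form an orthonormal basis. Evaluation at a point $w$ of $\D$ is given by the inner product with $K_w(z)=1/(1-\ovl wz)$. We let $\A$ denote the space of functions analytic in some neighborhood of $\ovl\D$.

An analytic map $\phi:\D\to\D$ induces the bounded \textit{composition operator} $C_\phi f=f\circ\phi$ on $H^2$. We usually abbreviate $C_\phi$ to $C$. Its adjoint satisfies
\[
C^*K_w=K_{\phi(w)}.
\]
We denote the $n$th iterate of $\phi$ by $\phi_n$, and we put $a_n=\phi_n(0)$. Unless $\phi$ is an automorphism with a fixed point in $\D$, its iterates converge locally uniformly to a point of $\ovl\D$, the \textit{Denjoy--Wolff point}. These facts, along with the Julia--Carath\'eodory theory that we use, can be found in \cite{cm}.

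A closed subspace \textit{reduces} $C$ if it is invariant under both $C$ and $C^*$, and $C$ is \textit{irreducible} if only $\{0\}$ and $H^2$ reduce it. Let $\W(\phi)$ be the von Neumann algebra of operators that commute with $C$ and $C^*$. Its projections correspond to the reducing subspaces, so irreducibility means that $\W(\phi)=\C I$. Note that $\W(\phi)\subseteq\W(\phi_n)$ for every $n$.

\section{Reducing subspaces}

One of the first things to ask about an operator is whether it splits into an orthogonal direct sum. If $\phi(0)=0$, the constants reduce $C_\phi$. Beyond this observation, the basic result is due to Guyker \cite{g}.

\begin{thm}[Guyker]
Let $\phi$ be a univalent self-map of $\D$ that is not an automorphism. If $\phi$ fixes a nonzero point of $\D$, then $C_\phi$ is irreducible.
\end{thm}

\noindent Montes-Rodr\'{\i}guez, Ponce-Escudero, and Shkarin \cite{mps} proved that $C_\phi$ is also irreducible when $\phi$ is a parabolic linear fractional map other than an automorphism. More recently, Muthukumar and Sarkar \cite{ms} decided when certain finite-dimensional model spaces reduce $C_\phi$. Gonz\'alez-Do\~na \cite{gd} studied idempotents in the commutant when $\phi$ belongs to a continuous semigroup, which again requires univalence. To our knowledge, the general problem has remained open even for polynomial symbols. The difficult maps are those that fail to be univalent and have fixed points on $\partial\D$.

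We shall solve the problem for all rational symbols; the answer is Theorem \ref{main}. Parts of the argument apply more widely. Proposition \ref{inner} covers every inner function that moves the origin, and Proposition \ref{boundary} covers every symbol in $\A$ with no fixed point in $\D$.

One case is immediate. The idea of using the kernels $K_{a_n}$ comes from the study of unitary equivalence; see \cite{cw} and Chapter 9 of \cite{cm}.

\begin{lemma}\label{orbit}
If the points $a_n$ are distinct and $\sum(1-|a_n|)=\infty$, then $C_\phi$ is irreducible.
\end{lemma}

\begin{proof}
Let $X$ belong to $\W(\phi)$. The function $X1$ is fixed by $C$, so it has the same value $c$ at every $a_n$ and is therefore constant. Hence $XK_{a_n}=XC^{*n}1=cK_{a_n}$, and these kernels span a dense subspace.
\end{proof}

The other cases require precise information about $C^*$. Define the reflected map $\phi_e(z)=1/\ovl{\phi(1/\ovl z)}$. The following formula, from \cite{hmr}, corrects and completes one proposed by Cowen and Gallardo-Guti\'errez \cite{cg}.

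\begin{thm}[Hammond, Moorhouse, and Robbins]\label{hmr}
If $\phi$ is a nonconstant rational self-map of $\D$, then
\[
(C_\phi^*f)(z)=\sum\frac{z\sigma'(z)}{\sigma(z)}f(\sigma(z))+\frac{f(0)}{1-\ovl{\phi(\infty)}z},
\]
where $\sigma$ runs over the branches of $\phi_e^{-1}$.
\end{thm}

We need a local version of this formula. Suppose that $\phi$ is a nonconstant self-map in $\A$ that is not inner. Only finitely many points of $\partial\D$ are then mapped into $\partial\D$. We call $\phi$ \textit{standard} if the image of each such point is a fixed point. The orbit of each such point either enters $\D$ or is eventually periodic, so some iterate of $\phi$ is standard. (This reduction goes back to Kamowitz \cite{k}.) For a standard map, the set $Z$ of fixed points on $\partial\D$ equals $\phi(\ovl\D)\cap\partial\D$.

Fix $\zeta$ in $Z$, and let $\xi$ run over the points of $\partial\D$ with $\phi(\xi)=\zeta$. We have $\phi_e'(\xi)=\phi'(\xi)=\zeta\ovl\xi\,|\phi'(\xi)|\neq0$. Let $\sigma_\xi$ be the branch of $\phi_e^{-1}$ taking $\zeta$ to $\xi$, and put
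\[
\psi_\xi(z)=\frac{z\sigma_\xi'(z)}{\sigma_\xi(z)},\qquad \eta_\xi=\phi\circ\sigma_\xi .
\]
Then $\psi_\xi(\zeta)=1/|\phi'(\xi)|>0$, and $\eta_\xi$ fixes $\zeta$ with derivative $1$. Points of $\D$ near $\zeta$ are mapped into $\D$ by $\sigma_\xi$, since $|\phi_e|\geq1$ off $\D$. For functions defined near $\zeta$ in $\D$, we set
\[
Sf=\psi_\zeta\cdot f\circ\sigma_\zeta,\qquad Tf=\sum_\xi\psi_\xi\cdot f\circ\eta_\xi .
\]

\begin{lemma}\label{local}
Let $\phi$ be standard and let $f$ belong to $H^2$. Then $C^*f$ extends analytically across $\partial\D\setminus Z$. Near each $\zeta$ in $Z$,
\[
C^*Cf=Tf+R\qquad\text{and}\qquad C^{*2}f=SC^*f+R'.
\]
The functions $R$ and $R'$ are analytic on a fixed disk about $\zeta$. They depend linearly on $f$ and are bounded by a constant multiple of $\|f\|$.
\end{lemma}

\begin{proof}
We localize the residue proof of Theorem \ref{hmr} (see also \cite{bs}), starting from
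\[
(C^*f)(z)=\langle f,K_z\circ\phi\rangle=\frac1{2\pi i}\int_{\partial\D}\frac{f(w)}{1-z/\phi_e(w)}\,\frac{dw}{w}.
\]
Given any $\zeta$ in $\partial\D$, choose $r<1$ so that $\phi_e$ is meromorphic and omits $\zeta$ for $r\leq|w|<1$. For $z$ in $\D$ near $\zeta$, move the contour to $|w|=r$. The new integral is analytic near $\zeta$ and bounded by a multiple of $\|f\|$. The poles that we cross are the points $\sigma_\xi(z)$, with residues $\psi_\xi(z)f(\sigma_\xi(z))$, and there are none if $\zeta\notin Z$. This proves the first two assertions. For the last, note that the points $\xi\neq\zeta$ do not belong to $Z$, so $C^*f$ is analytic near them, with the same kind of bound.
\end{proof}

\section{Linear fractional examples}

Guyker's theorem might suggest that $C_\phi$ is irreducible whenever $\phi(0)\neq0$. The examples in this section show what can go wrong.

\begin{ex}\label{affine}
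Let $\phi(z)=\lambda z+1-\lambda$, with $0<\lambda<1$. This operator is familiar from its connection with the Ces\`aro operator \cite{c}, and we claim no novelty for the following model. Comparing inner products, we see that
\[
UK_w=ye^{x/2-xy},\qquad y=1/(1-\ovl w),
\]
defines a unitary operator $U$ from $H^2$ onto $L^2((0,\infty),dx)$. Replacing $w$ by $\phi(w)$ replaces $y$ by $y/\lambda$, so $V=UC^*U^{-1}$ is given by
\[
(VF)(x)=\lambda^{-1}e^{(x-x/\lambda)/2}F(x/\lambda).
\]
Thus $VV^*$ is multiplication by the one-to-one function $\lambda^{-1}e^{x-x/\lambda}$, and only multiplication operators commute with it. Such an operator commutes with $V$ exactly when its symbol is invariant under $x\mapsto\lambda x$. The reducing subspaces therefore correspond to the spaces $L^2(E)$ with $\lambda E=E$.
\end{ex}

\begin{ex}\label{dual}
Let $\phi(z)=\lambda z/(1-(1-\lambda)z)$, with $0<\lambda<1$. The only vectors fixed by $C$ are the constants, so every reducing subspace contains them or is orthogonal to them. Since
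\[
C(zK_w)=\lambda zK_{\lambda w+1-\lambda},
\]
the restriction of $C$ to $zH^2$ is unitarily equivalent to $\lambda V$. Its reducing subspaces are therefore described by Example \ref{affine}.
\end{ex}

If $\phi$ is inner and $\phi(0)=a\neq0$, then $\|Cf\|^2=(1-|a|^2)\|K_af\|^2$ by a result of Nordgren \cite{n}. Write $M$ for multiplication by $z$ and $P_0$ for the projection onto the constants. Then
\begin{equation}\label{jacobi}
(1-|a|^2)(C^*C)^{-1}=(I-\ovl aM)(I-aM^*)=(1+|a|^2)I-J_a,
\end{equation}
where $J_a=\ovl aM+aM^*+|a|^2P_0$. The matrix of $J_a$ is tridiagonal with nonzero off-diagonal entries, so the function $1$ is cyclic for $J_a$.

\begin{ex}\label{involution}
Let $\phi(z)=(a-z)/(1-\ovl az)$, with $0<|a|<1$. By (\ref{jacobi}), every operator commuting with $C^*C$ has the form $F(C^*C)$. Since $C^2=I$, we have $CC^*=(C^*C)^{-1}$, and so $CF(C^*C)=F((C^*C)^{-1})C$. Hence $\W(\phi)$ consists of the operators $F(C^*C)$ with $F(x)=F(1/x)$. In particular, $C$ is reducible.
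\end{ex}

No other inner function behaves in this way.

\begin{prop}\label{inner}
Suppose that $\phi$ is inner, that $\phi(0)\neq0$, and that $\phi_2$ is not the identity. Then $C_\phi$ is irreducible.
\end{prop}

\begin{proof}
Let $X$ belong to $\W(\phi)$, and put $a=a_1$ and $b=a_2$. Since $X$ commutes with $J_a$, it suffices to show that $X1$ is constant. We cannot have $b=0$, for then $\phi_2$ would fix both $0$ and $a$. If $b=a$, then $\phi$ fixes $a$ and is not univalent. Its iterates tend to $a$, so only the constants are fixed by $C$.

Otherwise $X$ also commutes with $J_b$. If $b=ta$ with $t$ real, then $J_b-tJ_a$ is a nonzero multiple of $P_0$. If $b/a$ is not real, then $bJ_a-aJ_b$ is a nonzero multiple of an operator $Y=M+cP_0$. Here $Y^*Y=I+|c|^2P_0$, and $YY^*=I-P_0$ if $c=0$. In every case $X$ commutes with $P_0$.
\end{proof}

\section{Symbols without a fixed point}

Our aim in this section is the following result.

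\begin{prop}\label{boundary}
Let $\phi$ be a self-map in $\A$ with no fixed point in $\D$. Then $C_\phi$ is irreducible unless $\phi(z)=\lambda z+(1-\lambda)\omega$, with $0<\lambda<1$ and $|\omega|=1$.
\end{prop}

Let $\omega$ be the Denjoy--Wolff point and put $\lambda=\phi'(\omega)$, so that $0<\lambda\leq1$. By Proposition \ref{inner}, we may assume that $\phi$ is not inner. A germ at $\omega$ that commutes with one of the exceptional affine maps is itself affine. We may therefore pass to an iterate, and assume that $\phi$ is standard and not affine of this form.

We regard functions on $\D$ as functions of $s=(\omega+z)/(\omega-z)$ whenever it is convenient. Then $\phi$ becomes a self-map of $\Pi$ with an expansion
\[
\Phi(s)=s/\lambda+b+b_1/s+\cdots
\]
at $\infty$, and $a_n$ becomes $s_n=\Phi_n(1)$.

Suppose for the moment that $\lambda=1$. Julia's lemma gives $\RE\Phi(s)\geq\RE s$, so $\RE b\geq0$ and $\RE s_n\geq1$. If $b=0$, then $|s_n|^2=O(n)$; otherwise $s_n/n\to b$. Since $1-|a_n|^2=4\RE s_n/|s_n+1|^2$, Lemma \ref{orbit} applies unless $b$ is nonzero and purely imaginary. We assume that it is. Julia's lemma then forces $b_1\geq0$, so $\RE s_{n+1}\leq(1+O(n^{-2}))\RE s_n$. Thus $\RE s_n$ has a finite positive limit.

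Define
\begin{align*}
B(x)&=x/\lambda, & \Omega_R&=\{x:|x|>R\} &&\text{if }\lambda<1,\\
B(x)&=x+b, & \Omega_R&=\{x:\RE(\ovl bx)>R|b|\} &&\text{if }\lambda=1.
\end{align*}
The theorems of Koenigs and of Leau and Fatou (see Sections 8 and 10 of \cite{m}) provide, for large $R$, a univalent function $\chi$ on $\Omega_R$ such that $\Phi\circ\chi=\chi\circ B$. Moreover $\chi(x)\to\infty$ and $\chi'(x)\to1$ as $x\to\infty$ in $\Omega_R$, and every orbit in $\Pi$ eventually lies in $\chi(\Omega_R)$. Taking $n$ large, we obtain an analytic function $\nu=B^{-n}\circ\chi^{-1}\circ\Phi_n$ on $\Pi$ with $\nu\circ\Phi=B\circ\nu$. Put $x_0=\nu(1)$ and $x_n=B^nx_0$.

If $\lambda<1$, then $\chi(x)=x+O(1)$. If $\lambda=1$, then $\chi(B^nx)-s_n\to x-x_0$. In that case we translate the variable $x$ so that $x_0=\lim\RE s_n$, which is Pommerenke's normalization \cite{p}. In both cases $\nu(\Pi)\subseteq\Pi$, and $\chi\circ B^n$ maps any compact subset of $\Pi$ into $\Pi$ once $n$ is large. We shall repeatedly use one further fact. A bounded analytic function on $\Omega_R$ is zero if it vanishes at distinct points tending to $\infty$ when $\lambda<1$, or at points $nb+O(1)$, with $n$ running over an arithmetic progression, when $\lambda=1$. The first assertion holds because $\infty$ is a removable singularity, and the second because the Blaschke condition fails.

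Now suppose that $Cf=\mu f$, with $\mu\neq0$. The function $F(x)=\mu^{-n}f(\chi(B^nx))$, with $n$ large, is well defined and analytic on $\Pi$. It satisfies $f=F\circ\nu$ and $F\circ B=\mu F$. A germ $\eta$ that fixes $\omega$ with derivative $1$ has the form $s+\delta+O(1/s)$. Hence, for large $R$, we can write $\eta(\chi(x))=\chi(x+\Delta_\eta(x))$, where $\Delta_\eta$ is analytic on $\Omega_R$ and tends to $\delta$ at $\infty$. Provided $\RE\delta\geq0$ or $\lambda<1$, it follows that
\begin{equation}\label{shift}
f\bigl(\eta(\chi(B^nx))\bigr)=\mu^nF\bigl(x+\lambda^n\Delta_\eta(B^nx)\bigr)
\end{equation}
for $x$ in $\Pi$ and large $n$. Let $\delta(\eta)$ denote the limit of $\lambda^n\Delta_\eta(B^nx)$. It is $0$ if $\lambda<1$ and $\delta$ if $\lambda=1$.

We apply this to two families of germs. The reflection $s\mapsto-\ovl s$ conjugates $\eta_\xi$ to its inverse, so $\delta(\eta_\xi)$ is real. It is nonnegative because $\eta_\xi$ maps large points of $\Pi$ into $\Pi$. Thus
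\begin{equation}\label{G}
\mu^{-n}(Tf)(\chi(B^nx))\longrightarrow G(x)=\sum_\xi\psi_\xi(\omega)F(x+\delta(\eta_\xi))
\end{equation}
locally uniformly on $\Pi$. Next let $\theta_k=\sigma_\omega^k\circ\phi_k$, where the superscript denotes iteration. When $\lambda=1$, the map $\phi_e$ also has the form $s+b+O(1/s)$, so $\delta(\theta_k)=0$ in all cases. The germs $\theta_k$ are distinct, since otherwise some iterate of $\phi$ would equal its reflection and be inner. By Lemma \ref{local},
\begin{equation}\label{star}
(C^{*(k+1)}Cf)\circ\phi_k=\Psi_k\cdot(Tf)\circ\theta_k+R_k
\end{equation}
near $\omega$, where $\Psi_k$ and $R_k$ are analytic at $\omega$ and $\Psi_k(\omega)=\lambda^{-k}$.

\begin{lemma}\label{constants}
If $X$ belongs to $\W(\phi)$, then $X1$ is constant.
\end{lemma}

\begin{proof}
Take $f=X1$ and $\mu=1$. Compose (\ref{star}) with $\phi_n$ and let $n\to\infty$. The left side is $X(K_{a_{k+1}}\circ\phi_{n+k})$. The functions in parentheses are uniformly bounded and tend pointwise, hence weakly, to the constant $K_{a_{k+1}}(\omega)$. Using (\ref{G}), we obtain
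\[
K_{a_{k+1}}(\omega)\,f=\lambda^{-k}G\circ\nu+R_k(\omega).
\]
If $f$ is not constant, differentiation shows that $\lambda^kK_{a_{k+1}}(\omega)$ is independent of $k$. This says that $\phi(z)-\omega=\lambda(z-\omega)$ at the points $a_1,a_2,\ldots$, and hence everywhere. We have excluded such maps.
\end{proof}

Consequently every reducing subspace contains $1$ or is orthogonal to it. Let $\N$ be a reducing subspace orthogonal to $1$; we must show that $\N=\{0\}$. Since $\N$ is invariant under $C$, its members vanish at every $a_n$.

\begin{lemma}\label{noeigen}
If $f$ belongs to $\N$ and $Cf=\mu f$, where $\mu\neq1$ is a root of unity, then $f=0$.
\end{lemma}

\begin{proof}
By (\ref{shift}), the first term on the right side of (\ref{star}) takes the value $\mu^nH_k(x_n)$ at $a_n$, where $H_k$ is bounded and analytic on some $\Omega_R$. (When $\lambda<1$, we use the identity $\lambda^n=x_0/x_n$.) The left side vanishes at $a_n$. Hence, for each $j$, the function $\mu^jH_k+R_k\circ\chi$ vanishes at $x_n$ whenever $n$ is large and $\mu^n=\mu^j$. It therefore vanishes identically. Comparing $j=0$ with $j=1$, we see that $H_k=0$.

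It follows that the $n$th function in (\ref{G}) vanishes at $x_0+\lambda^n\Delta_{\theta_k}(x_n)$ for large $n$. These points tend to $x_0$, and any finite number of them, for different $k$, are eventually distinct. By Hurwitz's theorem, $G=0$. If $\lambda<1$, then $G$ is a positive multiple of $F$. If $\lambda=1$, then $F$ has a Fourier expansion $\sum c_te^{-tx}$ over the real $t$ with $e^{-tb}=\mu$. The coefficients of $G$ are obtained by multiplying $c_t$ by the positive number $\sum_\xi\psi_\xi(\omega)e^{-t\delta(\eta_\xi)}$. In either case $F=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{boundary}]
We first show that
\begin{equation}\label{cauchy}
1/(x-\nu)\in\N^\perp\qquad\text{whenever }\RE x<0.
\end{equation}
Consider the bounded eigenfunctions $e^{-t\nu}$, $t>0$, when $\lambda=1$, and $\nu^{it}$, $t$ real, when $\lambda<1$. By Lemma \ref{noeigen}, their projections onto $\N$ vanish for a dense set of $t$, and so for all $t$. If $\lambda=1$, a Laplace transform gives (\ref{cauchy}). If $\lambda<1$, then $\nu^{-\alpha}$ is an analytic $H^2$-valued function of $\alpha$ for $|\RE\alpha|<1/2$, because $\RE\nu>0$. Its values therefore lie in $\N^\perp$. The formula
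\[
\frac1{1+w}=\frac1{2i}\int_{\RE\alpha=1/4}\frac{w^{-\alpha}}{\sin\pi\alpha}\,d\alpha,
\]
with $w=-\nu/x$, gives (\ref{cauchy}) for negative $x$. Analytic continuation gives the rest.

Next we claim that, if $R$ is large, $x\in\Omega_R$, and $s\in\Phi(\Pi)$, then $\chi(x)=s$ exactly when $\nu(s)=x$. One direction follows from the definition of $\nu$. Conversely, if $\nu(s)=x$, then $\Phi_n(s)=\chi(B^nx)$ for large $n$. Since $\phi$ is standard, $\omega$ is the only point of $\phi(\ovl\D)$ that is mapped to $\omega$. Thus a point of $\Phi(\Pi)$ whose image is large is itself large. As $\Phi$ is univalent near $\infty$, we can lower $n$ one step at a time to $0$.

For $s$ in $\Phi(\Pi)$, the function
\[
J(x,s)=\frac{\chi'(x)}{\chi(x)-s}-\frac1{x-\nu(s)}
\]
is therefore analytic for $x$ in $\Omega_R$. If $x\in\Omega_{R+1}$ and $|x-\nu(s)|\geq1$, the Koebe one-quarter theorem shows that $|J(x,s)|\leq5$. The maximum principle extends this bound to all $x$ in $\Omega_{R+3}$.

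Given $f$ in $\N$, the function $j(x)=\langle J(x,\Phi(\cdot)),f\rangle$ is thus bounded and analytic on $\Omega_{R+3}$. Suppose that $x$ and $\chi(x)$ both have negative real part. By (\ref{cauchy}), the second term of $J$ contributes nothing to $j(x)$. Let $w$ be the point of $\D$ with half-plane coordinate $-\ovl{\chi(x)}$, and assume that $w\neq0$. Then $1/(\chi(x)-s)$ is a constant plus a nonzero multiple of $K_w$. Hence $j(x)=0$ if and only if $(C^*f)(w)=0$.

For large $n$ there are points $x_n'$ with $\chi(x_n')=-\ovl{s_n}$. They satisfy $x_n'=-\ovl{s_n}+O(1)$ if $\lambda<1$, and $x_n'=-x_0+nb+o(1)$ if $\lambda=1$. In particular, their real parts are eventually negative. Since $C^*f$ belongs to $\N$, we have $j(x_n')=0$. Therefore $j=0$, so $C^*f$ vanishes on an open set and is zero. Applying this conclusion to $Cf$ in place of $f$, we find that $f=0$.
\end{proof}

\section{Symbols with a fixed point}

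Throughout this section, $\phi$ is nonconstant, is not inner, and fixes a point $a$ of $\D$. We now write $\lambda=\phi'(a)$. Let $I_k$ be the space of functions in $H^2$ that vanish to order at least $k$ at $a$. The operators $C^n$ are uniformly bounded, so $C^nf$ tends weakly to the constant $f(a)$. Hence every $X$ in $\W(\phi)$ preserves both the constants and $I_1$.

We say that $\phi$ has \textit{property} (F) if every operator in $\W(\phi)$ preserves every $I_k$. Since $\W(\phi)$ is self-adjoint, it is equivalent to require that every $I_k^\perp$ be preserved. If an iterate of $\phi$ has property (F), then so does $\phi$.

\begin{lemma}\label{diagonal}
Suppose that $\phi$ has property {\rm(F)}. If $a\neq0$, then $C_\phi$ is irreducible. If $a=0$, write $\phi(z)=cz^mg(z)$ with $g(0)=1$, and assume that $g$ is not constant. Let $N$ be the largest integer prime to $m$ such that $g$ is a function of $z^N$. Then $\W(\phi)$ consists of the operators $z^n\mapsto\alpha_nz^n$ for which $\alpha_{n+N}=\alpha_n=\alpha_{mn}$ whenever $n\geq1$.
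\end{lemma}

\begin{proof}
Each $X$ in $\W(\phi)$ is diagonal with respect to the orthogonal basis
\[
K_a(z)\left(\frac{z-a}{1-\ovl az}\right)^k,\qquad k\geq0.
\]
If $a\neq0$, the eigenvector $1$ is not orthogonal to any member of this basis, so $X$ is scalar.

Suppose that $a=0$, and let $Xz^n=\alpha_nz^n$. The coefficient of $z^j$ in $g^n$ is a polynomial $Q_j(n)$. The operator $X$ commutes with $C$ exactly when $\alpha_{mn+j}=\alpha_n$ for all $j$ and all $n\geq1$ with $Q_j(n)\neq0$. In that case $X^*$ also commutes with $C$. The operators described in the lemma clearly satisfy this condition.

Conversely, assume the condition, and write $g=1+\kappa z^p+\cdots$ with $\kappa\neq0$. Then $Q_0=1$, $Q_p(n)=\kappa n$, and $Q_{mp}$ has degree $m$. Hence $\alpha_{n+p}=\alpha_{mn+mp}=\alpha_n$ for large $n$, and $(\alpha_n)$ eventually agrees with a periodic sequence. Both sequences satisfy $\alpha_{mn+p}=\alpha_n$ for all $n\geq1$, so they agree for all $n\geq1$. Let $q$ be the least period. Because $\alpha_{mn}=\alpha_n$, the number $q/\gcd(q,m)$ is also a period, so $q$ is prime to $m$. If $z^j$ occurs in $g$, then $Q_j(1)\neq0$, and so $\alpha_{mn+j}=\alpha_{mn}$ for large $n$. Thus $q$ divides every such $j$, and therefore $q$ divides $N$.
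\end{proof}

The compact case is elementary, and we do not claim it as new (compare \cite{g} and \cite{cw}).

\begin{prop}\label{compact}
If $\|\phi\|_\infty<1$, then $\phi$ has property {\rm(F)}.
\end{prop}

\begin{proof}
The iterates tend uniformly to $a$. If $f$ vanishes to order exactly $k$ at $a$, then $\|C^nf\|$ is comparable to $\|(\phi_n-a)^k\|$. Also $\|(\phi_n-a)^{k+1}\|=o(\|(\phi_n-a)^k\|)$. The inequality $\|C^nXf\|\leq\|X\|\,\|C^nf\|$ now shows that $X$ cannot lower the order of vanishing.
\end{proof}

Example \ref{dual} shows that a fixed point on $\partial\D$ can destroy property (F). We shall prove that this never happens for rational maps of higher degree. For the remainder of the section, $\phi$ is a standard rational map of degree at least $2$, and $Z$ is not empty. Our plan is to construct eigenvectors of $C^*$ with a single singularity on $\partial\D$, and then to see how $\W(\phi)$ acts on their singular parts.

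Fix $\zeta$ in $Z$ and put $\Lambda=\phi'(\zeta)>1$. The Poincar\'e function $L$ is the meromorphic function on $\C$ with
\[
L(0)=\zeta,\qquad L'(0)=-\zeta,\qquad \phi(L(t))=L(\Lambda t).
\]
(See Section 8 of \cite{m}.) It is not rational, as we see by comparing degrees. The functional equation shows that $L(\Pi)\subseteq\D$, and that $L(t)\to a$ as $t\to\infty$ in any closed subsector of $\Pi$. The corresponding function for $\phi_e$ is $L_e(u)=1/\ovl{L(-\ovl u)}$. Near $\zeta$ we have three coordinates,
\[
y=-\log(z/\zeta),\qquad t=L^{-1}(z),\qquad u=L_e^{-1}(z),
\]
which agree to first order. Writing $u'=du/dy$, we have
\begin{equation}\label{actions}
t^{\gamma-1}\circ\phi=\Lambda^{\gamma-1}t^{\gamma-1}\qquad\text{and}\qquad S(u'H(u))=\Lambda^{-1}u'H(u/\Lambda).
\end{equation}
Define polynomials $A_n$ by
\begin{equation}\label{An}
u'u^{\gamma-1}=\sum_{n=0}^\infty A_n(\gamma)\,t^{\gamma-1+n}.
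\end{equation}
Since $\phi$ is not inner, $u$ is not identically equal to $t$. Hence some $A_n$ is nonconstant. For the same reason, $t=y+cy^{p+1}+\cdots$ for some $p\geq1$ and $c\neq0$. By reflection, $u=y+c'y^{p+1}+\cdots$ with $c'=(-1)^p\ovl c$. Therefore $A_n=0$ for $0<n<p$, while
\[
A_p(\gamma)=(p+1)c'+(\gamma-1)(c'-c).
\]
This polynomial is not zero. Since $|c|=|c'|$, its root, if it has one, has real part $(1-p)/2$. Let $d^p$, with $d>0$, be the modulus of its leading coefficient. We attach a tilde to the objects associated with a second point $\wt\zeta$ of $Z$, which may coincide with $\zeta$.

\begin{lemma}\label{algebra}
Let $\beta$ be purely imaginary. Suppose that a nonzero meromorphic function $G$ on a right half-plane satisfies
\begin{equation}\label{difference}
A_n(\gamma)G(\gamma+n)=\wt A_n(\gamma+\beta)G(\gamma)\qquad(n\geq0).
\end{equation}
Then $\wt p=p$, and $G(\gamma+p)=\rho G(\gamma)$ for a constant $\rho$ of modulus $(\wt d/d)^p$. Moreover $\beta$ is determined by $\zeta$ and $\wt\zeta$, and $\beta=0$ if $\wt\zeta=\zeta$.
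\end{lemma}

\begin{proof}
Put $B_n(\gamma)=\wt A_n(\gamma+\beta)$. The polynomials $A_n$ and $B_n$ are zero for the same $n$, so $\wt p=p$. When they are not zero, let $V_n=B_n/A_n=G(\gamma+n)/G(\gamma)$. Then
\begin{equation}\label{cocycle}
V_n(\gamma+p)V_p(\gamma)=V_p(\gamma+n)V_n(\gamma).
\end{equation}

Suppose that $V_p$ is not constant. The two sequences of polynomials play symmetric roles below, so we may assume that $A_p=\kappa(\gamma-\gamma_0)$ and $B_p(\gamma_0)\neq0$. Any root of $B_p$ has the same real part as $\gamma_0$, so $B_p$ has no root in $\gamma_0+\Z$. Adding the orders of both sides of (\ref{cocycle}) over the set $\gamma_0+p\Z$, we find that $A_n=0$ unless $p$ divides $n$. Furthermore,
\[
A_{np}(\gamma)\prod_{k=0}^{n-1}B_p(\gamma+kp)=B_{np}(\gamma)\prod_{k=0}^{n-1}A_p(\gamma+kp),
\]
so $A_{np}$ vanishes at $\gamma_0-kp$ for $0\leq k<n$. Since $u/t=1+\kappa t^p+\cdots$, line (\ref{An}) shows that $A_{np}$ has leading term $\kappa^n\gamma^n/n!$. These facts determine every $A_n$, and the binomial theorem gives
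\[
u'(u/t)^{\gamma-1}=(1-p\kappa t^p)^{-(\gamma-\gamma_0)/p}.
\]
Hence $L(t)=L_e\bigl(t(1-p\kappa t^p)^{-1/p}\bigr)$ near $0$. Continue this identity along a ray that avoids the branch points. The argument of $L_e$ becomes a branch of $(t^{-p}-p\kappa)^{-1/p}$, which is analytic at $\infty$. Thus $L$ is rational, which is a contradiction.

Therefore $V_p$ is a constant $\rho$, whose modulus is found by comparing leading coefficients. By (\ref{cocycle}), each rational function $V_n$ is periodic and hence constant. Choosing $n$ so that $A_n$ is nonconstant, we obtain the assertions about $\beta$.
\end{proof}

We next describe the action of $C^*$ on $\A$. If $\lambda\neq0$, let $\nu$ be the Koenigs function, so that $\nu\circ\phi=\lambda\nu$ and $\nu'(a)=1$. For $w$ near $a$, we can expand
\begin{equation}\label{vk}
K_w=\sum_{k=0}^\infty\ovl{\nu(w)}^{\,k}v_k ,
\end{equation}
with uniform convergence on a neighborhood of $\ovl\D$. Here $v_0=K_a$ and $C^*v_k=\ovl\lambda^kv_k$, and $v_0,\ldots,v_{k-1}$ span $I_k^\perp$. Given $\varepsilon>0$, put $Q(x)=\prod_{k<K}(x-\ovl\lambda^k)$ with $K$ large. If $\lambda=0$, put $Q(x)=x-1$. In either case
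\begin{equation}\label{decay}
\|Q(C^*)K_{\phi_n(w)}\|=O(\varepsilon^n)
\end{equation}
locally uniformly in $w$. By Cauchy's formula, each $h$ in $\A$ is an integral of kernels over a compact subset of $\D$. Hence $\|C^{*n}Q(C^*)h\|=O(\varepsilon^n)$, and if $\lambda\neq0$ then $C^{*n}h=\sum c_k\ovl\lambda^{kn}v_k$ for large $n$. It follows that an eigenvector of $C^*$ lying in $\A$, with nonzero eigenvalue, is a multiple of some $v_k$ if $\lambda\neq0$, and a multiple of $K_a$ if $\lambda=0$.

Now let $h$ be any vector in $H^2$ with $C^*h=\mu h$ and $\mu\neq0$. By Lemma \ref{local}, it extends across $\partial\D\setminus Z$. Writing $h=u'H(u)$ near $\zeta$, we have
\[
\mu H(u)=\Lambda^{-1}H(u/\Lambda)+\sum_{j=0}^\infty r_ju^j.
\]
The series converges on a fixed disk, and its sum depends linearly and boundedly on $h/\mu$. Assume that $\mu$ is not a negative integer power of $\Lambda$. After we subtract the power series solution, what remains is a power of $u$ times a periodic function of $\log u$. Thus
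\begin{equation}\label{structure}
H(u)=\sum_{j=0}^\infty\frac{r_ju^j}{\mu-\Lambda^{-j-1}}+\sum_{\Lambda^{-\gamma'}=\mu}c(\gamma')u^{\gamma'-1}
\end{equation}
near $0$ in any closed subsector of $\Pi$. We call $u'$ times the second sum the \textit{singular part} of $h$ at $\zeta$. If it vanishes, then $h$ is analytic at $\zeta$. For any small $u_0$ in such a sector, the formula for Fourier coefficients gives
\begin{equation}\label{coefficient}
c(\gamma')\log\Lambda=\int_{u_0}^{\Lambda u_0}H(u)u^{-\gamma'}\,du-\sum_{j=0}^\infty\frac{r_j\Lambda^{j+1}u_0^{j+1-\gamma'}}{j+1-\gamma'}.
\end{equation}

To construct such eigenvectors, we use a continuous version of the familiar sums of kernels along backward orbits (see \cite{k} and Chapter 7 of \cite{cm}). Put $\K(s)=K_{L(\ovl s)}$. This function is analytic on $\Pi$ and satisfies $C^*\K(s)=\K(\Lambda s)$. In closed subsectors, $\|\K(s)\|=O(|s|^{-1/2})$ near $0$. If $\lambda=0$, then $\K(s)$ approaches $K_a$ faster than any power of $s$, and we define
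\[
e_\gamma=\int_0^\infty(\K(s)-K_a)s^{\gamma-1}\,ds\qquad(\RE\gamma>1/2).
\]
If $\lambda\neq0$, we fix a large $s_1$ and sum the tail of this integral formally by means of (\ref{vk}):
\begin{equation}\label{egamma}
e_\gamma=\int_0^{s_1}(\K(s)-K_a)s^{\gamma-1}\,ds+\sum_{k=1}^\infty\frac{w_k(\gamma)v_k}{1-\Lambda^\gamma\ovl\lambda^k},
\end{equation}
where
\[
w_k(\gamma)=\int_{s_1}^{\Lambda s_1}\ovl{\nu(L(s))}^{\,k}s^{\gamma-1}\,ds.
\]
In both cases $e_\gamma$ is meromorphic for $\RE\gamma>1/2$, and a change of variable shows that $C^*e_\gamma=\Lambda^{-\gamma}e_\gamma$.

Near $s=u=0$, the function $\K(s)/u'$ differs from $1/(u+s)$ by a function analytic in both variables. Consequently, if $\gamma$ is not an integer, $b$ is analytic at $0$, and $\delta$ is small, then
\begin{equation}\label{singular}
\frac{\sin\pi\gamma}{\pi}\int_0^\delta\K(s)s^{\gamma-1}b(-s)\,ds-u'u^{\gamma-1}b(u)
\end{equation}
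is analytic at $\zeta$. The integral itself is analytic at all other points of $\partial\D$. In particular, $E_\gamma=\pi^{-1}\sin(\pi\gamma)\,e_\gamma$ has singular part $u'u^{\gamma-1}$ at $\zeta$ and no other singularity on $\partial\D$.

Call $\gamma$ \textit{generic} if $\RE\gamma>1/2$ and $\Lambda^\gamma$ lies outside the multiplicative group generated by the derivatives of $\phi$ at the points of $Z$ and, when $\lambda\neq0$, by $\ovl\lambda$. This excludes only countably many points of the half-plane.

\begin{lemma}\label{ladder}
Let $X$ belong to $\W(\phi)$, and suppose that $Xe_\gamma$ is singular at $\wt\zeta$ for some generic $\gamma$. Then $\wt\Lambda=\Lambda$ and $\wt p=p$. There are a number $\beta$ with $\Lambda^\beta=1$ and a meromorphic function $g$ such that $Xe_\gamma-g(\gamma)\wt e_{\gamma+\beta}$ is analytic at $\wt\zeta$ for all generic $\gamma$. Moreover $g(\gamma+p)=\rho g(\gamma)$ with $|\rho|=(\wt d/d)^p$, and $\beta=0$ if $\wt\zeta=\zeta$.
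\end{lemma}

\begin{proof}
Fix a generic $\gamma$. We work with formal series in powers of the local coordinate. At $\zeta$, the exponents are $\gamma+n-1$ with $n\geq0$. At $\wt\zeta$, they are the numbers $\gamma'-1$ for which $\wt\Lambda^{\gamma'}=\Lambda^{\gamma+n}\wt\Lambda^j$ with $n,j\geq0$. None of these exponents is an integer. The operators $C$, $S$, and $T$ act on such series by formal substitution. Taylor's theorem shows that, when they are applied to a singular part, the resulting formal series is an asymptotic expansion of the resulting function in a sector about the positive axis. Such an expansion may be differentiated term by term.

Define a linear map $\hat X$, from series at $\zeta$ to series at $\wt\zeta$, by sending $u'u^{\gamma+n-1}$ to the singular part of $XE_{\gamma+n}$ at $\wt\zeta$. We claim that
\begin{equation}\label{intertwine}
\hat XT=T\hat X\qquad\text{and}\qquad \hat XTC=TC\hat X.
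\end{equation}
Let $W$ be $C^*C$ or $C^*C^2$, and let $\hat W$ be $T$ or $TC$ accordingly. Since $\gamma+n$ is again generic, it suffices to test (\ref{intertwine}) on $u'u^{\gamma-1}$. Write $\hat W(u'u^{\gamma-1})=\sum b_nu'u^{\gamma+n-1}$, a convergent series, and put
\[
f_J=WE_\gamma-\sum_{n<J}b_nE_{\gamma+n}.
\]
By Lemma \ref{local} and (\ref{singular}), $f_J$ is the sum of a function in $\A$ and an integral $\int_0^\delta\K(s)\,O(s^{J-1/2})\,ds$. Taking $\varepsilon$ small in (\ref{decay}), we have
\[
\|Q(C^*)\K(s)\|=O\bigl(\min(s^{-1/2},s^{-J-1})\bigr)\qquad(s>0),
\]
and hence $\|C^{*n}Q(C^*)f_J\|=O(\Lambda^{-nJ})$. Therefore $h=Q(C^*)Xf_J$ satisfies $\|C^{*n}h\|=O(\Lambda^{-nJ})$. Note also that $h$ lies in the range of $C^*$.

Write $C^{*n}h=\wt u'H_n(\wt u)$ near $\wt\zeta$. Lemma \ref{local} and (\ref{actions}) give
\[
H_{n+1}(x)=\wt\Lambda^{-1}H_n(x/\wt\Lambda)+R_n(x),
\]
where $R_n$ is analytic and $O(\Lambda^{-nJ})$ on a fixed disk. Differentiating $j$ times and iterating, we obtain
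\[
H_0^{(j)}(\wt\Lambda^{-n}x)=\wt\Lambda^{n(j+1)}H_n^{(j)}(x)-\sum_{k<n}\wt\Lambda^{(k+1)(j+1)}R_k^{(j)}(\wt\Lambda^{k+1-n}x).
\]
Let $x$ range over a fixed interval $[x_0,\wt\Lambda x_0]$, with $x_0$ small and positive. If $\wt\Lambda^{j+1}<\Lambda^J$, we conclude that $H_0^{(j)}$ is bounded on $(0,x_0]$. Thus the expansion of $h$ has no noninteger exponent with real part less than $j$. The same is true of $Xf_J$, because $Q(C^*)$ multiplies each term $\wt u'\wt u^{\gamma'-1}$ by $Q(\wt\Lambda^{-\gamma'})$, which is not zero. Since $XW=WX$, the noninteger part of the expansion of $Xf_J$ is
\[
\hat W\hat X(u'u^{\gamma-1})-\sum_{n<J}b_n\hat X(u'u^{\gamma+n-1}).
\]
Letting $J\to\infty$ proves (\ref{intertwine}).

The operator $T$ multiplies the lowest terms of a series by the positive number $\sum_\xi\psi_\xi(\wt\zeta)$, so it is injective. Hence (\ref{intertwine}) gives $\hat XC=C\hat X$. By (\ref{actions}), the series $\hat X(t^{\gamma-1})$ involves only powers $\wt t^{\,\gamma'-1}$ with $\wt\Lambda^{\gamma'-1}=\Lambda^{\gamma-1}$. Its terms of lowest possible order come from the singular part of $XE_\gamma$, where $\wt\Lambda^{\gamma'}=\Lambda^\gamma$. If that singular part is not zero, it follows that $\wt\Lambda=\Lambda$.

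Let $G_\beta(\gamma)$ be the coefficient of $\wt u'\wt u^{\gamma+\beta-1}$ in $XE_\gamma$, where $\Lambda^\beta=1$. It is meromorphic in $\gamma$, by (\ref{coefficient}). We have shown that
\[
\hat X(u'u^{\gamma-1})=\sum_\beta G_\beta(\gamma)\,\wt u'\wt u^{\gamma+\beta-1}
\qquad\text{and}\qquad
\hat X(t^{\gamma-1})=\sum_\beta G_\beta(\gamma)\,\wt t^{\,\gamma+\beta-1}.
\]
Applying $\hat X$ to (\ref{An}), we see that each $G_\beta$ satisfies (\ref{difference}). By Lemma \ref{algebra}, only one $G_\beta$ is nonzero. The function $g(\gamma)=G_\beta(\gamma)\sin\pi(\gamma+\beta)/\sin\pi\gamma$ has the required properties.
\end{proof}

We now treat the two possibilities for $\lambda$ separately.

\begin{prop}\label{attracting}
If $\lambda\neq0$, then $\phi$ has property {\rm(F)}.
\end{prop}

\begin{proof}
Let $X$ belong to $\W(\phi)$ and let $k\geq1$. The function $h=Xv_k$ satisfies $C^*h=\mu h$ with $\mu=\ovl\lambda^k$. We shall show that $h$ is analytic at each $\zeta$ in $Z$. It then belongs to $\A$ and so is a multiple of $v_k$, which proves the proposition.

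If $|\mu|\geq\Lambda^{-1/2}$, the exponents in (\ref{structure}) satisfy $\RE\gamma'\leq1/2$. Since $h(z)=o((1-|z|)^{-1/2})$, the singular part is zero.

Otherwise the solutions $\gamma_0$ of $\Lambda^{-\gamma_0}=\mu$ have real part greater than $1/2$. By (\ref{egamma}), $e_\gamma$ has at most a simple pole at each of them, with residue $-w_k(\gamma_0)v_k/\log\Lambda$. The numbers $w_k(\gamma_0)$ are proportional to the Fourier coefficients of a periodic function of $\log s$. We claim that at least two of them are nonzero; this is an instance of the nonembeddability argument of Karlin and McGregor \cite{km}. If the claim were false, we would have $\nu(L(s))=cs^{-\alpha}$ for large positive $s$, with $\RE\alpha>0$. The identity $L(s)=\nu^{-1}(cs^{-\alpha})$ would then continue analytically to all large $s$ with $|\arg s|\leq\pi$. Thus $L$ would tend to $a$ at $\infty$ and be rational.

Write $h=u'H(u)$ and $Xe_\gamma=u'H_\gamma(u)$ near $\zeta$. By Lemma \ref{ladder}, the singular part of $Xe_\gamma$ at $\zeta$ is a multiple of $u'u^{\gamma-1}$. It follows from (\ref{structure}) that
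\[
u\frac{dH_\gamma}{du}-(\gamma-1)H_\gamma=\sum_{j=0}^\infty\frac{(j+1-\gamma)r_j(\gamma)}{\Lambda^{-\gamma}-\Lambda^{-j-1}}\,u^j
\]
for generic $\gamma$, and by continuity for all $\gamma$ on a small circle about $\gamma_0$. The right side is analytic on a fixed disk about $u=0$. Integrating over the circle, we find that $u\,dH/du-(\gamma_0-1)H$ is analytic at $0$ whenever $w_k(\gamma_0)\neq0$. Subtracting the expressions for two such values of $\gamma_0$, we conclude that $H$ is analytic at $0$.
\end{proof}

\begin{prop}\label{super}
If $\lambda=0$, then $\phi$ has property {\rm(F)}.
\end{prop}

\begin{proof}
Let $X$ belong to $\W(\phi)$. The only eigenvectors of $C^*$ in $\A$ with nonzero eigenvalue are the multiples of $K_a$. Lemma \ref{ladder} therefore gives
\begin{equation}\label{Xe}
Xe_\gamma=\sum_{\wt\zeta}g(\gamma)\,\wt e_{\gamma+\beta},
\end{equation}
where $g$ and $\beta$ depend on $\zeta$ and $\wt\zeta$. We shall show that each $g$ is a constant multiple of $(\wt d/d)^\gamma$.

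We have $g(\gamma)=\pi^{-1}\sin\pi(\gamma+\beta)\,c(\gamma+\beta)$, where $c$ is the coefficient (\ref{coefficient}) for $Xe_\gamma$ at $\wt\zeta$. Since $e_\gamma$ has no poles, $g$ is analytic for $\RE\gamma>1/2$. The relation $g(\gamma+p)=\rho g(\gamma)$ extends it to an entire function. Fix $0<\vartheta<\pi/2$, and let $1\leq\RE\gamma\leq p+1$. Rotating the ray of integration to $\arg s=\pm\vartheta$ shows that $\|e_\gamma\|=O(e^{-\vartheta|\IM\gamma|})$. Taking $\arg u_0=\mp\vartheta$ in (\ref{coefficient}) gains a second such factor. Hence
\[
g(\gamma)=O\bigl(e^{(\pi-2\vartheta)|\IM\gamma|}\bigr).
\]
Expand $g(\gamma)=\sum_jc_je^{(\alpha+2\pi ij/p)\gamma}$, where $e^{p\alpha}=\rho$. Each term is a weighted average of $g$ over a horizontal segment, so it obeys the same bound for every $\vartheta$. Only a term with $\alpha+2\pi ij/p$ real can do so. Since $|\rho|=(\wt d/d)^p$, this proves our assertion about $g$.

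By the uniqueness of Mellin transforms, (\ref{Xe}) now becomes
\[
X\bigl(\K(s/d)-K_a\bigr)=\sum_{\wt\zeta}c_{\zeta\wt\zeta}\,s^\beta\bigl(\wt\K(s/\wt d)-K_a\bigr)\qquad(s>0).
\]
Here $|s^\beta|=1$. For $f$ in $I_k$, with $k\geq1$, we know that $X^*f$ belongs to $I_1$. Taking inner products with $f$, we obtain
\[
\max_{\zeta\in Z}\bigl|(X^*f)(L(s/d))\bigr|\leq\text{const}\cdot\max_{\zeta\in Z}\bigl|f(L(s/d))\bigr|,
\]
where $L$ and $d$ vary with $\zeta$. The quantity $\delta(s)=\max_\zeta|L(s/d)-a|$ tends to $0$ as $s\to\infty$, and its zeros are isolated. The right side is $O(\delta(s)^k)$. The left side is comparable to $\delta(s)^j$ if $X^*f$ vanishes to order exactly $j$. Hence $X^*f$ belongs to $I_k$.
\end{proof}

\section{The main theorem}

We can now put the separate cases together.

\begin{thm}\label{main}
Let $\phi$ be a nonconstant rational map that takes $\D$ into itself.

{\rm(a)} If $\phi(0)\neq0$, then $C_\phi$ is reducible if and only if $\phi$ is an automorphism of order $2$ or
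\[
\phi(z)=\lambda z+(1-\lambda)\omega\qquad(0<\lambda<1,\ |\omega|=1).
\]

{\rm(b)} Suppose that $\phi(0)=0$, and that $\phi$ is not a finite Blaschke product, a monomial $cz^m$, or a map of the form
\[
\frac{\lambda z}{1-(1-\lambda)\ovl\omega z}\qquad(0<\lambda<1,\ |\omega|=1).
\]
Write $\phi(z)=z^mg(z)$ with $g(0)\neq0$, and let $N$ be the largest integer prime to $m$ such that $g$ is a function of $z^N$. For each orbit $O$ of multiplication by $m$ on $\Z/N\Z$, let $\mathcal M_O$ be the closed span of the monomials $z^n$ with $n\geq1$ and $n\bmod N\in O$. The reducing subspaces of $C_\phi$ are precisely the direct sums of subfamilies of the spaces $\C$ and $\mathcal M_O$.
\end{thm}

\begin{proof}
Inner symbols are covered by Proposition \ref{inner} and Example \ref{involution}. Symbols with no fixed point in $\D$ are covered by Proposition \ref{boundary} and Example \ref{affine}.

In the remaining cases $\phi$ is not inner and fixes a point $a$ of $\D$. Choose a standard iterate. If it has no fixed point on $\partial\D$, or if $\phi$ has degree at least $2$, then $\phi$ has property (F) by Propositions \ref{compact}, \ref{attracting}, and \ref{super}. Lemma \ref{diagonal} then gives both assertions.

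Otherwise $\phi$ is linear fractional. It maps only one point $\omega$ of $\partial\D$ into $\partial\D$, and so it fixes $\omega$. If $a\neq0$, the points $a_n$ are distinct and tend to $a$, so Lemma \ref{orbit} applies. If $a=0$, then $\phi$ belongs to the last family excluded in (b).
\end{proof}

The reducing subspaces for the exceptional symbols are also explicit. Up to conjugation by a rotation, Examples \ref{affine}, \ref{dual}, and \ref{involution} account for three of the families. For $\phi(z)=cz^m$ with $0<|c|<1$, Proposition \ref{compact} shows that $\W(\phi)$ consists of the diagonal operators with $\alpha_{mn}=\alpha_n$. For a rotation, $C_\phi$ is a diagonal unitary operator, and the reducing subspaces are the direct sums of closed subspaces of its eigenspaces. For any other finite Blaschke product fixing $0$, the restriction of $C_\phi$ to $zH^2$ is a unilateral shift \cite{n}. The reducing subspaces are then the spaces $\bigoplus_nC_\phi^n\mathcal E$, where $\mathcal E$ is a closed subspace of $\ker C_\phi^*$, with or without the constants adjoined.

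The double commutant theorem gives the following consequence.

\begin{cor}
Let $\phi$ be a rational self-map of $\D$, of degree at least $2$, with $\phi(0)\neq0$. Then the polynomials in $C_\phi$ and $C_\phi^*$ are strongly dense in the algebra of all bounded operators on $H^2$.
\end{cor}

\section{Further examples}

We finish with some symbols that lie outside the earlier results, and with one that marks the limit of Theorem \ref{main}.

\begin{ex}
The maps $(1+z)/2$ and $(3+z^2)/4$ both have Denjoy--Wolff point $1$, with derivative $1/2$ there. The first induces an operator with a continuum of reducing subspaces. The second induces an irreducible operator.
\end{ex}

\begin{ex}
The map $\phi(z)=(z+z^2)/2$, whose adjoint is computed in \cite{cg}, is not univalent, and no power of $C_\phi$ is compact. Here $m=N=1$, so the only proper nonzero reducing subspaces are $\C$ and $zH^2$. For $\phi(z)=(z^2+z^9)/2$ we have $m=2$ and $N=7$. The orbits are $\{0\}$, $\{1,2,4\}$, and $\{3,5,6\}$, so $C_\phi$ has exactly sixteen reducing subspaces.
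\end{ex}

\begin{ex}
The map $\phi(z)=z/\sqrt{4-3z^2}$ belongs to $\A$ but is not rational. Since it is odd, the even functions reduce $C_\phi$. In the variable $w=z^2$, the restriction to this subspace is composition with $w/(4-3w)$, which is the map of Example \ref{dual} with $\lambda=1/4$. Hence $C_\phi$ has a continuum of reducing subspaces. Part (b) of Theorem \ref{main} therefore does not extend unchanged to all symbols in $\A$. We do not know whether part (a) holds for every nonconstant analytic self-map of $\D$.
\end{ex}

\end{document}
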